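# Geodesic Principal Null Directions in Axisymmetric Spacetimes and Beyond: Twist and the Axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brink, Zimmerman and Hinderer classified the vacuum spacetimes with a twist-free axial Killing vector and a geodesic principal null direction orthogonal to it. We treat the algebraically general part of this problem without assuming any symmetry. In a four-dimensional spacetime with Φ₀₀ = Φ₀₁ = Φ₀₂ = 0, we prove that a simple geodesic principal null direction is hypersurface orthogonal. This excludes the twisting cylindrical case left open by the theorem of Unti and Torrence, and it allows a cosmological constant and aligned matter. The Newman–Tamburino metrics and their known Maxwell extensions therefore exhaust the vacuum and aligned electrovacuum solutions with such a direction. We then consider an axial Killing vector with arbitrary twist. In an algebraically general analytic Einstein spacetime, we show that none of the four principal null directions is geodesic near a generic point of a regular axis.

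## I. Introduction

Many exact solutions of general relativity were found by assuming that the spacetime contains a preferred family of light rays. By the Goldberg–Sachs theorem [1,2], a vacuum spacetime has a repeated principal null direction (PND) precisely when it has a shear-free geodesic null congruence. This assumption leads to the Kerr and Robinson–Trautman metrics, but it is too strong for processes such as the collision of two black holes. A natural weakening is to keep a geodesic PND and let it shear. The PND is then simple, and the spacetime may be algebraically general.

Brink, Zimmerman and Hinderer [3] examined this possibility in axisymmetry. They took the Killing vector to be twist-free and the rays to be orthogonal to it, which makes the rays twist-free as well. They found only Kundt, Robinson–Trautman and cylindrical Newman–Tamburino metrics. They concluded that realistic solutions should be sought among spacetimes with no geodesic PND. Their argument does not reach rotating spacetimes, twisting rays, or rays with angular momentum about the axis.

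The aim of this paper is to remove these restrictions. Our main result, Theorem 1, is that a simple geodesic PND cannot twist. It needs no Killing vector and only the Ricci conditions Φ₀₀ = Φ₀₁ = Φ₀₂ = 0. Theorems 2 and 3 then show that a regular axis excludes the twist-free case too, under the regularity assumptions stated there.

The closest earlier results are the following. Newman and Tamburino [4] found all vacuum metrics with a shearing, diverging, hypersurface-orthogonal geodesic PND. They form a spherical class, with $\rho\bar\rho\ne\sigma\bar\sigma$, and a cylindrical class, with $\rho\bar\rho=\sigma\bar\sigma$. Unti and Torrence [5] showed that in vacuum, shear and twist cannot occur together outside the cylindrical case. (We have not been able to consult their original text, and no proof below uses it.) We know of no later work that settles the twisting cylindrical case or treats twisting rays with matter.

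De Groote and Van den Bergh [6,7] solved the aligned Einstein–Maxwell problem, again assuming hypersurface orthogonality. Steele [8] showed that the spherical Newman–Tamburino metrics always have a Killing vector. It is not orthogonal to the rays, so Killing vectors of this kind must be considered in an axis argument.

### A. Overview of this paper

In Sec. II we collect the Newman–Penrose (NP) equations that we need and derive an integrability condition. In Sec. III we choose a parameter along the rays in which the transport equations have constant coefficients, and use it to prove Theorem 1. Section IV treats the axis, and Sec. V concludes. One calculation is deferred to Appendix A.

Spacetimes are smooth and four-dimensional, with signature $(-+++)$. The null tetrad is $(l,n,m,\bar m)$, with directional derivatives $(D,\Delta,\delta,\bar\delta)$. We use the NP equations of Chapter 7 of Ref. [9], where $l,n$ are called $k,l$. A bar denotes complex conjugation and $R$ is the scalar curvature. An Einstein spacetime satisfies $R_{\mu\nu}=\Lambda g_{\mu\nu}$, with any value of $\Lambda$.

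## II. Reduction of the equations along a geodesic principal null direction

In this section we state our assumptions and derive the identity on which the rest of the paper depends.

### A. The aligned equations

We call a null direction field $l$ an *aligned geodesic PND* if

$$
\kappa=\Psi_0=0,\qquad \Phi_{00}=\Phi_{01}=\Phi_{02}=0. \tag{2.1}
$$

These conditions depend only on the direction of $l$. The Ricci conditions hold in every Einstein spacetime. They still hold if one adds null dust moving along $l$, or a Maxwell field with $l$ as a principal direction. The PND is *simple* where $\Psi_1\neq0$ and *repeated* where $\Psi_1=0$. Its twist is measured by $\operatorname{Im}\rho$.

We propagate the tetrad parallelly along the rays, so that $\epsilon=\pi=0$. The Ricci identities and the commutator that we need are

$$
D\rho=\rho^2+\sigma\bar\sigma,\qquad D\sigma=(\rho+\bar\rho)\sigma, \tag{2.2}
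$$

$$
D\tau=\rho\tau+\sigma\bar\tau+\Psi_1,\quad D\alpha=\rho\alpha+\bar\sigma\beta,\quad D\beta=\sigma\alpha+\bar\rho\beta+\Psi_1, \tag{2.3}
$$

$$
\delta\rho-\bar\delta\sigma=\rho(\bar\alpha+\beta)-\sigma(3\alpha-\bar\beta)+(\rho-\bar\rho)\tau-\Psi_1, \tag{2.4}
$$

$$
\delta D-D\delta=(\bar\alpha+\beta)D-\sigma\bar\delta-\bar\rho\,\delta . \tag{2.5}
$$

With $\Theta=3\Psi_2+2\Phi_{11}$, the Bianchi identities give

$$
\begin{aligned}
D\Psi_1&=4\rho\Psi_1,\\
\delta\Psi_1&=(4\tau+2\beta)\Psi_1-\sigma\Theta,\\
D\Theta&=3\bar\delta\Psi_1-6\alpha\Psi_1+3\rho\Theta+4S,
\end{aligned} \tag{2.6}
$$

where

$$
S=\tfrac12D\Phi_{11}-\tfrac1{16}DR,\qquad D\Phi_{11}=2(\rho+\bar\rho)\Phi_{11}-\tfrac18DR. \tag{2.7}
$$

In Sec. III the only property of $S$ that we use is that it is real.

### B. An integrability condition

Apply Eq. (2.5) to $\Psi_1$. By Eqs. (2.2), (2.3) and (2.6), the left side is

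$$
4\Psi_1\delta\rho+3\sigma\bar\delta\Psi_1+\bar\rho\sigma\Theta+4\sigma S-(4\rho\tau+4\sigma\bar\tau+8\sigma\alpha+2\bar\rho\beta+6\Psi_1)\Psi_1 .
$$

The right side is

$$
4\rho(\bar\alpha+\beta)\Psi_1-\sigma\bar\delta\Psi_1-\bar\rho(4\tau+2\beta)\Psi_1+\bar\rho\sigma\Theta .
$$

The terms in $\Theta$ cancel. Eliminating $\delta\rho$ with Eq. (2.4) leaves

$$
\bar\delta(\sigma\Psi_1)-(5\alpha-\bar\beta+\bar\tau)\sigma\Psi_1-\tfrac52\Psi_1^2=-\sigma S. \tag{2.8}
$$

This commutator is the one used in the NP proof of the Goldberg–Sachs theorem [2]. Its twist-free Maxwell form is Eq. (15) of Ref. [6].

If $\sigma$ vanishes on an open set, Eq. (2.8) shows that $\Psi_1$ vanishes there too. Hence $\sigma\neq0$ on a dense open subset of $\{\Psi_1\ne0\}$. On this subset define

$$
E=\frac{\bar\delta(\sigma\Psi_1)}{\sigma\Psi_1}-5\alpha+\bar\beta-\bar\tau-\frac{5\Psi_1}{2\sigma}. \tag{2.9}
$$

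Equation (2.8) reads $\Psi_1E=-S$, so $\Psi_1E$ is real.

## III. The twist of the congruence

We now show that $\Psi_1E$ cannot be real along a twisting ray.

**Theorem 1.** *An aligned geodesic PND is twist-free wherever it is simple. That is, Eqs. (2.1) imply*

$$
(\rho-\bar\rho)\,\Psi_1=0 .
$$

Suppose the theorem is false. By Sec. II B there is then a point at which $\Psi_1$, $\sigma$ and $\operatorname{Im}\rho$ are all nonzero. We work on a short segment of the ray through this point, and reach a contradiction in Sec. III C.

### A. A parameter adapted to the rays

Choose local coordinates $(r,y^1,y^2,y^3)$ with

$$
D=\partial_r,\qquad \delta=\omega\,\partial_r+m^j\partial_j .
$$

Applied to these coordinates, Eq. (2.5) gives

$$
D\omega=\bar\rho\omega+\sigma\bar\omega-(\bar\alpha+\beta),\qquad Dm^j=\bar\rho m^j+\sigma\bar m^j. \tag{3.1}
$$

Along the ray, let $f>0$ solve $Df=(\operatorname{Re}\rho)f$. We make the Liouville substitution $dt=f^2dr$ and write a dot for $d/dt$. Equations (2.2) and the first of Eqs. (2.6) become

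$$
\rho=f\dot f+iwf^2,\qquad \sigma=sf^2,\qquad \Psi_1=f^4z,\qquad \ddot f=a^2f, \tag{3.2}
$$

with

$$
z=z_0e^{\Omega t},\qquad \Omega=4iw,\qquad a^2=|s|^2-w^2 . \tag{3.3}
$$

Here $w$ is a nonzero real constant, and $s,z_0$ are nonzero complex constants. The number $a$ is real or imaginary, and possibly zero. Since $s\ne0$,

$$
|\operatorname{Im}a|<|w| . \tag{3.4}
$$

The cylindrical case is $\dot f^2=a^2f^2$. It needs no separate treatment.

Introduce the constant matrices

$$
N=\begin{pmatrix}iw&s\\ \bar s&-iw\end{pmatrix},\qquad N'=\begin{pmatrix}-iw&s\\ \bar s&iw\end{pmatrix},
$$

both of which square to $a^2$ times the identity, and the vectors

$$
T=\frac1f\binom{\tau}{\bar\tau},\quad B=\frac1f\binom{\beta}{\alpha},\quad C=\frac1f\binom{\bar\alpha}{\bar\beta},\quad V=\binom{\omega}{\bar\omega}.
$$

Equations (2.3) become

$$
\dot T=NT+f\binom{z}{\bar z},\qquad \dot B=N'B+f\binom z0,\qquad \dot C=N'C+f\binom0{\bar z}. \tag{3.5}
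$$

The first of Eqs. (3.1) reads $f(\dot V-N'V)-\dot fV=-(B+C)$. Applying $d/dt-N'$ to it, and using Eqs. (3.2) and (3.5), gives

$$
\ddot V-2N'\dot V=-\binom z{\bar z}. \tag{3.6}
$$

The second of Eqs. (3.1) says that $f^{-1}(m^j,\bar m^j)^{\mathsf T}$ solves $\dot x=N'x$.

We also need the transverse derivatives $F_j=\partial_j(\sigma\Psi_1)/(\sigma\Psi_1)$. Because $D(\sigma\Psi_1)=(5\rho+\bar\rho)\sigma\Psi_1$, they satisfy $DF_j=\partial_j(5\rho+\bar\rho)$. The optical matrix

$$
P=\begin{pmatrix}\rho&\sigma\\ \bar\sigma&\bar\rho\end{pmatrix}
$$

obeys $DP=P^2$ in a full neighborhood, and equals $f\dot f+f^2N$ on our ray. Differentiate $DP=P^2$ with respect to $y^j$, restrict to the ray, and put $M_j=f^{-2}\partial_jP$. The result is

$$
\dot M_j=NM_j+M_jN,\qquad \dot F_j=5(M_j)_{11}+(M_j)_{22}. \tag{3.7}
$$

In these variables Eq. (2.9) is

$$
\frac Ef=(6\dot f+\Omega f)V_2+\frac{\bar m^j}{f}F_j-5B_2+C_2-T_2-\frac{5fz}{2s}, \tag{3.8}
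$$

where the subscript 2 denotes the lower component of a vector.

### B. Separation of the exponents

Equations (3.5)–(3.7) have constant coefficients. Every term of Eq. (3.8) is therefore a finite sum of polynomials in $t$ times exponentials $e^{\mu t}$. We call the numbers $\mu$ its exponents. Such a representation is unique on any interval.

The function $f$ has exponents among $\pm a$. So do $\bar m^j/f$ and the homogeneous solutions of Eqs. (3.5). The $F_j$ and the homogeneous solutions of Eq. (3.6) have exponents among $0,\pm2a$. Splitting $T,B,C,V$ into a part driven by $z$, a homogeneous part and a part driven by $\bar z$, we obtain

$$
E/f=E_++E_0+E_- ,
$$

where $E_+$ also includes the last term of Eq. (3.8). After multiplication by $z$, the possible exponents are as follows.

| Term | Exponents |
|---|---|
| $zE_+$ | $2\Omega\pm a$ |
| $zE_0$ | $\Omega\pm a,\ \Omega\pm3a$ |
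| $zE_-$ | $\pm a$ |

By Eq. (3.4), the exponents in the first row satisfy $\operatorname{Im}\mu/w>7$. Those in the other two rows satisfy $\operatorname{Im}\mu/w<7$, and so do the complex conjugates of the exponents in all three rows.

The function $zE/f=f^{-5}\Psi_1E$ is real, so it equals its conjugate. The conjugate contains no exponent from the first row. Hence

$$
E_+=0. \tag{3.9}
$$

### C. The obstruction

It remains to compute $E_+$. Put

$$
d=\Omega^2-4a^2=-4(|s|^2+3w^2)\neq0 .
$$

For $K=N$ or $N'$, a particular solution of $\dot x=Kx+fz\binom10$ is

$$
x=\frac{z}{\Omega d}\Big(\Omega+\frac d{dt}+K\Big)(\Omega f-2\dot f)\binom10 .
$$

To check this, note that $(\Omega+d/dt)^2-K^2$ acts as $\Omega(\Omega+2\,d/dt)$ on solutions of $\ddot f=a^2f$. Similarly, the part of $V$ driven by $z$ is

$$
-\frac z{\Omega d}(\Omega+2N')\binom10 .
$$

The lower components that enter $E_+$ are thus

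$$
T_2=B_2=\frac{\bar sz(\Omega f-2\dot f)}{\Omega d},\qquad C_2=0,\qquad V_2=-\frac{2\bar sz}{\Omega d}.
$$

When these are inserted in Eq. (3.8), the terms in $\dot f$ cancel and

$$
E_+=-\frac{8\bar sfz}{d}-\frac{5fz}{2s}=-\frac{fz}{2s}\,\frac{|s|^2+15w^2}{|s|^2+3w^2}\neq0 . \tag{3.10}
$$

This contradicts Eq. (3.9) and proves Theorem 1. ∎

When $w=0$ the rows of the table overlap, and the argument gives no restriction. This is the case in which the Newman–Tamburino metrics arise.

### D. Consequences for the solution space

**Corollary.** *Let $l$ be an aligned geodesic PND.*

1. *In an Einstein spacetime, $l$ is repeated and shear-free wherever its twist and the Weyl tensor are both nonzero.*
2. *In vacuum, the metric is locally a Newman–Tamburino metric on a dense open subset of $\{\Psi_1\ne0\}$.*
3. *Suppose the Einstein–Maxwell equations hold with cosmological constant $\Lambda$ and a nowhere vanishing Maxwell field aligned with $l$. If $l$ is simple, then $\Lambda=0$, and on a dense open set the solution is locally one of those found in Ref. [7].*
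4. *If all the rays are complete geodesics, then $l$ is repeated everywhere.*

*Proof.* Part 1 follows from Theorem 1 and the Goldberg–Sachs theorem.

For parts 2 and 3, $l$ is hypersurface orthogonal by Theorem 1 and has shear on a dense open set. There $D\rho=\rho^2+|\sigma|^2>0$, so $\rho\ne0$ on a dense open set as well. These are the hypotheses under which Ref. [4] integrates the vacuum equations. In the Maxwell case the field is non-null on a dense open set, since a null aligned field forces $\sigma=0$. Under these hypotheses Ref. [6] proves $\rho^2=|\sigma|^2$, and Ref. [7] proves $\Lambda=0$ and gives the general solution.

For part 4, suppose $\Psi_1\ne0$ somewhere, and choose such a point with $\sigma\ne0$. There $P$ has real eigenvalues $\rho\pm|\sigma|$, one of which, $k_0$, is nonzero. By $DP=P^2$ it evolves as $k_0/(1-k_0r)$. It diverges at a finite affine parameter, which is impossible in a smooth congruence of complete rays. ∎

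The condition $\Phi_{02}=0$ cannot be omitted from Theorem 1. Take coordinates $(u,r,\zeta,\bar\zeta)$, put $\rho=-1/(r+i)$, and define a metric by the null tetrad

$$
D=\partial_r,\qquad \Delta=\partial_u,\qquad \delta=\rho(\rho+\bar\rho)\partial_r-\bar\rho\,(\partial_\zeta-i\bar\zeta\partial_u).
$$

The commutators show that $\rho$ is the spin coefficient of the same name, that $\kappa=\sigma=\epsilon=0$, and that $\tau=-\bar\pi=\bar\alpha+\beta=-\rho^3$. The NP equations for $D\rho$ and $D\sigma$ give $\Phi_{00}=\Psi_0=0$. Those for $D\tau$ and $\delta\rho$ give $\Psi_1\pm\Phi_{01}=-3\rho^4$. Thus $l$ is a simple, twisting, geodesic PND with $\Phi_{00}=\Phi_{01}=0$.

## IV. The axis

We now return to axisymmetry. The Killing vector $\xi$ may have twist, and we do not assume that $\xi\cdot l=0$.

A *regular axis point* is a point $p$ at which $\xi=0$ and $\nabla\xi$ generates unit-rate rotations of a spacelike plane. Near $p$, the zeros of $\xi$ form a timelike two-surface $W$ [10]. Its normal exponential map gives coordinates $(y^1,y^2,x^1,x^2)$ with

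$$
\xi=x^1\partial_{x^2}-x^2\partial_{x^1}.
$$

We take $\partial_{y^1}$ timelike and write $\zeta=x^1+ix^2$ and $\varrho=|\zeta|$. The norm $\lambda=\xi\cdot\xi$ is asymptotic to $\varrho^2$ and obeys the elementary flatness condition [10]

$$
\frac{\nabla\lambda\cdot\nabla\lambda}{4\lambda}\to1\quad\text{as }\varrho\to0 . \tag{4.1}
$$

### A. Relations on the wave fronts

Consider an aligned geodesic PND with $DR=0$, in a region where $\sigma\Psi_1\ne0$. By Theorem 1 we may take $l$ to be the gradient of a function $u$, so that $\tau=\bar\alpha+\beta$. The phase of $\sigma$ is constant along the rays, so we may also take $\sigma$ real. Define the real quantities

$$
\begin{gathered}
X_1=\delta+\bar\delta,\qquad X_2=-i(\delta-\bar\delta),\\
k_1=\rho+\sigma,\qquad k_2=\rho-\sigma,\qquad h=k_1-k_2,\\
2\tau=\tau_1+i\tau_2,\qquad 2\Psi_1=p_1+ip_2,\qquad c=2\operatorname{Re}(\alpha-\bar\beta),\\
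\varphi=\arg\Psi_1,\qquad L=h^2/|\Psi_1|,\qquad q=h^2\Phi_{11}/|\Psi_1|^2 .
\end{gathered}
$$

By Eqs. (2.2), (2.6) and (2.7), $\varphi$, $L$ and $q$ are constant along the rays. The NP commutators give

$$
[X_i,D]=\tau_iD-k_iX_i,\qquad [X_1,X_2]=cX_2 \pmod{X_1,D}, \tag{4.2}
$$

with no sum on $i$. The real part of Eq. (2.4) is

$$
X_1k_2=\tau_1k_2-hc-p_1 . \tag{4.3}
$$

In Appendix A we show that Eq. (2.8) implies

$$
X_1k_1=k_1\Big(\tau_1+\frac{p_1}h\Big), \tag{4.4}
$$

$$
X_i\ln L=(1+q)\frac{k_ip_i}{h^2},\quad X_1\varphi=(2+q)\frac{k_1p_2}{h^2},\quad X_2\varphi=-(2+q)\frac{k_2p_1}{h^2}. \tag{4.5}
$$

### B. Elementary flatness

**Theorem 2.** *Let $p$ be a regular axis point. Let $l$ be a nowhere vanishing null vector field that is Lipschitz near $p$ and smooth off the axis. Suppose that off the axis $l$ is an aligned geodesic PND, with $DR=0$ and $\Phi_{11}\ge0$. Then every neighborhood of $p$ contains an open set on which $l$ is repeated.*

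The Ricci conditions hold for Einstein spacetimes and for aligned Einstein–Maxwell fields. To prove the theorem, suppose instead that $l$ is simple on a dense subset of a small rotation-invariant neighborhood $\mathcal N$ of $p$.

*Step 1: $\Psi_1$ tends to zero at the axis.* A simple PND is isolated, so the flow of $\xi$ preserves it. By continuity the direction of $l$ is invariant throughout $\mathcal N$. On $W$ it is therefore tangent to $W$. At a point of $W$, choose $m$ normal to $W$. The rotations preserve the Weyl tensor and multiply $\Psi_1$ by a phase, so $\Psi_1=0$ there. Since $\Psi_0=0$, the function $|\Psi_1|$ depends only on $l$ and is continuous. Hence $|\Psi_1|\to0$ at $W$.

*Step 2: the rays have no angular momentum.* By Theorem 1 and continuity, $l\wedge dl=0$ on $\mathcal N\setminus W$. Thus $dl=\vartheta\wedge l$, and the one-form $\vartheta$ can be chosen bounded because $l$ is Lipschitz. The vector field

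$$
Y=-\partial_\varrho+\frac{l\cdot\partial_\varrho}{l\cdot\partial_{y^1}}\,\partial_{y^1}
$$

is bounded and orthogonal to $l$, and $Y\varrho=-1$. Its integral curves starting close to $p$ therefore reach $W$ in finite parameter without leaving $\mathcal N$.

Since $\mathcal L_\xi l$ is proportional to $l$, Cartan's formula gives

$$
Y(\xi\cdot l)=\vartheta(Y)\,\xi\cdot l .
$$

The coefficient is bounded and $\xi\cdot l\to0$ at $W$. Hence $\xi\cdot l=0$ in a neighborhood of $p$.

*Step 3: the congruence is cylindrical.* Choose an integral curve $\gamma$ of $Y$ that stays in this neighborhood and starts at a point with $\sigma\Psi_1\ne0$. Near each point of $\gamma$ off the axis, write $l=e^{\chi}du$. Then $Y\chi=\vartheta(Y)$. By rescaling the local functions $u$ by constants, we arrange that $\chi=\int_\gamma\vartheta$ along $\gamma$. This is bounded, so replacing $l$ by $du$ changes it along $\gamma$ only by a factor bounded above and below.

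We now use the frame of Sec. IV A near the maximal initial segment of $\gamma$ on which $\sigma\Psi_1\neq0$. Because $\xi u=0$, we have

$$
\xi=\xi^0D+\xi^1X_1+\xi^2X_2 .
$$

The flow of $\xi$ preserves $D$, $k_i$, $L$ and $\varphi$, and it preserves $X_i$ modulo $D$. Since $q\ge0$, Eqs. (4.5) turn $\xi L=\xi\varphi=0$ into

$$
p_1k_1\xi^1+p_2k_2\xi^2=0,\qquad p_2k_1\xi^1-p_1k_2\xi^2=0 .
$$

It follows that $k_1\xi^1=k_2\xi^2=0$. The Killing vector is spacelike and $k_1\ne k_2$. After rotating $m$ by a right angle if necessary, we therefore have

$$
k_2=0,\qquad k_1=h,\qquad \xi=\xi^0D+\eta X_2,\qquad \lambda=2\eta^2 . \tag{4.6}
$$

*Step 4: $\Psi_1$ stays away from zero.* The $X_2$ components of $[D,\xi]$ and $[X_1,\xi]$ vanish. By Eq. (4.2), this gives $D\eta=0$ and $X_1\eta=-c\eta$. Also $\xi\eta=0$, so $X_2\eta=0$. Equations (4.3) and (4.4) reduce to $hc=-p_1$ and $X_1h=h\tau_1+p_1$. For $Q=h/\eta$ we obtain

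$$
p_1=Q\,X_1\eta, \tag{4.7}
$$

$$
D\ln|Q|=h,\qquad X_1\ln|Q|=\tau_1,\qquad X_2\ln|Q|=-h\,\xi^0/\eta, \tag{4.8}
$$

where the last equation expresses $\xi Q=0$.

The function $|Q|=2\sqrt2\,|\rho|/\sqrt\lambda$ does not depend on $n$. At any given point of $\gamma$ we may start the parallel frame with $n$ in the plane of $l$ and $\partial_{y^1}$. These tetrads lie in a compact set. The components of $Y$ are then bounded, and so is $\xi^0/\eta$, because $\xi^0=O(\varrho)$. The coefficients $h=2\rho$ and $\tau_1$ are bounded because the original $l$ is Lipschitz, and derivatives of $\chi$ do not enter them.

Equations (4.8) thus bound $Y\ln|Q|$, so $|Q|\ge Q_0>0$ on the segment. Next, $D\eta=X_2\eta=0$ gives $(X_1\eta)^2=\nabla\lambda\cdot\nabla\lambda/4\lambda$. By Eqs. (4.6) and (4.7),

$$
4|\Psi_1|^2\ge Q_0^2\,\frac{\nabla\lambda\cdot\nabla\lambda}{4\lambda},\qquad 8\sigma^2\ge Q_0^2\,\lambda . \tag{4.9}
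$$

Together with Eq. (4.1), these bounds show that $\sigma\Psi_1$ cannot vanish before $\gamma$ reaches $W$. They also show that $|\Psi_1|$ remains bounded away from zero as it does so. This contradicts Step 1 and proves Theorem 2. ∎

Regularity of the axis is essential. The cylindrical solution in Sec. VI A of Ref. [3] has a spacelike Killing vector and a simple geodesic PND, and its axis is singular.

### C. Analytic spacetimes

In an analytic Einstein spacetime, the Lipschitz assumption follows from the field equations at generic points of the axis.

**Theorem 3.** *Let a connected real-analytic Einstein spacetime have a regular axis $W$, and suppose it is of Petrov type I at some point. Then each point of a dense open subset of $W$ has a neighborhood $\mathcal N$ such that $\mathcal N\setminus W$ is of type I and none of the four PNDs is geodesic on any open subset of $\mathcal N\setminus W$.*

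In particular, if such a spacetime is not assumed to be of type I anywhere, but has a geodesic PND on a dense open set, then it is algebraically special.

*Proof.* By analyticity, the type I set is dense. On $W$ choose an analytic tetrad with $l,n$ tangent to $W$ and $m=\sqrt2\,\partial_{\bar\zeta}$. Extend it by parallel transport along the normal geodesics. Here $l$ is only a frame vector and need not be a PND. Rotational invariance gives

$$
(\Psi_0,\Psi_1,\Psi_2,\Psi_3,\Psi_4)=(\zeta^2G_0,\ \zeta G_1,\ G_2,\ \bar\zeta G_3,\ \bar\zeta^2G_4), \tag{4.10}
$$

with each $G_j$ analytic in $(y,\varrho^2)$.

We first show that $G_2$ cannot vanish on an open piece of $W$. Suppose it does. Let $\nu\ge1$ be the lowest degree in $(\zeta,\bar\zeta)$ that occurs in any $\Psi_j$ along that piece, and let $\Psi_j^{(\nu)}$ be the terms of that degree.

The Bianchi identities express $\bar\delta\Psi_j-D\Psi_{j+1}$ and $\delta\Psi_{j+1}-\Delta\Psi_j$, for $0\le j\le3$, linearly in the Weyl scalars. The operators $D$ and $\Delta$ are tangent to $W$ and so do not lower the degree. The terms of degree $\nu-1$ therefore give

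$$
\partial_\zeta\Psi_j^{(\nu)}=0\quad(j\le3),\qquad \partial_{\bar\zeta}\Psi_j^{(\nu)}=0\quad(j\ge1).
$$

Hence $\Psi_j^{(\nu)}=0$ for $j=1,2,3$. The polynomial $\Psi_0^{(\nu)}$ is independent of $\zeta$ and divisible by $\zeta^2$, so it vanishes, and $\Psi_4^{(\nu)}$ vanishes in the same way. This contradicts the choice of $\nu$.

Now work near a point of $W$ with $G_2\ne0$. The null vector $l+\bar bm+b\bar m+b\bar bn$ is principal when

$$
\Psi_0+4b\Psi_1+6b^2\Psi_2+4b^3\Psi_3+b^4\Psi_4=0 .
$$

Putting $b=\zeta v$ turns this into

$$
G_0+4vG_1+6v^2G_2+4\varrho^2v^3G_3+\varrho^4v^4G_4=0. \tag{4.11}
$$

At $\varrho=0$ this equation is quadratic. For small $\varrho$ it therefore has exactly two roots in a fixed large disk, and their symmetric functions are analytic in $(y,\varrho^2)$. Their discriminant is not identically zero, since the type I set is dense. Near each point of a dense open subset of $W$, it equals $\varrho^{2j}$ times a nonvanishing analytic function, for some integer $j\ge0$. Thus

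$$
b=\zeta\,(v_0\pm\varrho^{\,j}v_1),
$$

with $v_0,v_1$ analytic and $v_1\ne0$.

These two PNDs are Lipschitz up to the axis, and they are analytic and distinct off it. Exchanging $l$ and $n$ gives the other two. We may choose $\mathcal N$ with $\mathcal N\setminus W$ connected. A PND that is geodesic on an open subset is then geodesic on all of $\mathcal N\setminus W$, by analyticity. It is also simple there, which contradicts Theorem 2. ∎

Simple PNDs continue analytically along paths in the type I set. The conclusion therefore extends to every connected component of that set which meets one of the neighborhoods $\mathcal N$.

## V. Conclusions

We have shown that a simple geodesic PND, aligned with the Ricci tensor in the sense of Eq. (2.1), is always hypersurface orthogonal. The obstruction to twist is the positive quantity $|\sigma|^2+15(\operatorname{Im}\rho)^2$ that appears in Eq. (3.10), and it is the same in the spherical and cylindrical cases. The assumption of hypersurface orthogonality in Refs. [4,6,7] can therefore be dropped.

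In axisymmetry, this establishes the necessary condition proposed in Ref. [3] for rotating spacetimes, for any cosmological constant, and for rays of any orientation. An algebraically general analytic Einstein spacetime has four non-geodesic PNDs near generic points of a regular axis.

Theorem 1 requires only smoothness. The axis results require either a Lipschitz PND or an analytic metric, and we have not determined whether these hypotheses can be removed.

## Appendix A: Derivation of the wave-front relations

Here we derive Eqs. (4.4) and (4.5) by differentiating Eq. (2.8) along the rays. The method is that of Refs. [6,7], but we do not use Maxwell's equations.

Put $H=k_1+k_2$. The transport equations are

$$
Dk_i=k_i^2,\quad Dh=Hh,\quad Dp_i=2Hp_i,\quad D\tau_1=k_1\tau_1+p_1,\quad Dc=k_2c-p_1 .
$$

Define

$$
Z_1=X_1\ln|\sigma\Psi_1|-3\tau_1,\qquad Z_2=X_2\varphi-3c,\qquad e_i=X_1k_i-\tau_1k_i .
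$$

Using Eq. (4.2) and $D\ln|\sigma\Psi_1|=3H$, we find

$$
\begin{aligned}
DZ_1&=k_1Z_1+3(e_1+e_2)-3p_1,\\
DZ_2&=k_2Z_2+3p_1,\\
De_i&=(2k_i+k_1)e_i-k_ip_1 .
\end{aligned} \tag{A1}
$$

Since $DR=0$, we have $S=H\Phi_{11}$. Twice the real part of $E=-S/\Psi_1$ is then

$$
Z_1+Z_2=\frac{5p_1}h-\frac{qHp_1}{h^2}. \tag{A2}
$$

Applying $D-k_2$ gives

$$
hZ_1+3(e_1+e_2)=(5-q)\frac{k_1p_1}h . \tag{A3}
$$

The operator $D-2k_1-k_2$ annihilates the right side of Eq. (A3) and turns the left side into $6(he_1-k_1p_1)$. Hence $e_1=k_1p_1/h$, which is Eq. (4.4). Equation (A3) becomes

$$
Z_1=(2-q)\frac{k_1p_1}{h^2}-\frac{3e_2}h . \tag{A4}
$$

Up to a constant, $\ln L=3\ln|h|-\ln|\sigma\Psi_1|$. Therefore

$$
X_1\ln L=\frac{3(e_1-e_2)}h-Z_1=(1+q)\frac{k_1p_1}{h^2}.
$$

Equation (4.3) says that $e_2=-hc-p_1$. With Eqs. (A2) and (A4), this gives

$$
X_2\varphi=Z_2+3c=\big[2h-qH-(2-q)k_1\big]\frac{p_1}{h^2}=-(2+q)\frac{k_2p_1}{h^2}.
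$$

Finally, the rotation $m\to-im$ preserves our frame conditions. It exchanges $k_1$ and $k_2$, sends $(X_1,X_2)$ to $(X_2,-X_1)$ and $(p_1,p_2)$ to $(p_2,-p_1)$, and shifts $\varphi$ by a constant. Applying it to the last two equations gives the remaining relations in Eq. (4.5).
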